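\documentclass{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\EP}{\operatorname{EP}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
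\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fo}{\mathfrak{o}}

\begin{document}

\title[Orthogonal distinction of the Steinberg representation]{Orthogonal distinction of the Steinberg representation\\ via an Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a quadratic space of Witt index $r$ over a non-archimedean local field. In odd residual characteristic, Wang and Zou proved that the $\OO(V)$-invariant linear forms on the Steinberg representation of $\GL(V)$ form a space of dimension $(r+1)(r+2)/2$. We give a short proof. Using the Borel--Serre resolution, we write this dimension as an alternating count of orthogonal decompositions of $V$, which we evaluate by inverting a formal series. The alternating formula also holds over $2$-adic fields. Finally, we obtain the dimension for $\SO(V)$, and correct its previously stated value when $V$ is split of even dimension at least $4$.
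\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $K$ be a non-archimedean local field whose characteristic is not $2$. We write $\fo_K$ for its valuation ring, $\varpi$ for a uniformizer and $p$ for the residual characteristic. By a \emph{quadratic space} we mean a finite dimensional $K$-vector space with a non-degenerate symmetric bilinear form $(\cdot,\cdot)$. Fix a quadratic space $V$ of dimension $n\geq1$, and put
$$G=\GL(V),\qquad H=\OO(V).$$
Let $\St_G$ denote the Steinberg representation of $G$ with complex coefficients. This article is concerned with the spaces
$$\Hom_H(\St_G,\chi),\qquad \chi\in\{1,\det\}.$$
They also govern distinction by the subgroup $\SO(V)$ of index two, because
\begin{equation}\label{eqSO}
\Hom_{\SO(V)}(\St_G,\C)=\Hom_H(\St_G,1)\oplus\Hom_H(\St_G,\det).
\end{equation}

For Galois symmetric pairs, the distinction of the Steinberg representation was studied by Broussous--Court\`es \cite{BC14} through harmonic cochains on the Bruhat--Tits building. Wang--Zou \cite{WZ24} extended this method to general symmetric pairs when $p\neq2$. Their principal aim was the pair $(G,H)$ above, where multiplicity one fails and the multiplicities are conjecturally described by the metaplectic correspondence \cite[Conjecture 1.1]{WZ24}. Shtotland \cite{Sht25} also uses the building, and obtains criteria for non-vanishing in the case of split symmetric pairs.

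\subsection{The multiplicities for $\OO(V)$ and $\SO(V)$}

Our purpose is to give a short proof of the following theorem. Up to the correction in Remark \ref{remcorrection}, it is \cite[Theorem 1.2]{WZ24}.

\begin{theorem}\label{thmmain}
Suppose that $p\neq2$, and let $r$ be the Witt index of $V$. Then
$$\dim\Hom_{\OO(V)}(\St_G,\C)=\frac{(r+1)(r+2)}{2}.$$
The space $\Hom_{\SO(V)}(\St_G,\C)$ has the same dimension if $n\neq2r$, and has dimension larger by one if $n=2r$.
\end{theorem}

In terms of the five cases listed in \emph{loc. cit.}, the theorem reads as follows.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$n$ & $\SO(V)$ & $r$ & dimension for $\OO(V)$ & dimension for $\SO(V)$\\ \hline
$2k$ & split & $k$ & $(k+1)(k+2)/2$ & $(k+1)(k+2)/2+1$\\ \hline
$2k$ & quasi-split, not split & $k-1$ & $k(k+1)/2$ & $k(k+1)/2$\\ \hline
$2k$ & not quasi-split & $k-2$ & $(k-1)k/2$ & $(k-1)k/2$\\ \hline
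$2k+1$ & split & $k$ & $(k+1)(k+2)/2$ & $(k+1)(k+2)/2$\\ \hline
$2k+1$ & not quasi-split & $k-1$ & $k(k+1)/2$ & $k(k+1)/2$\\ \hline
\end{tabular}
\end{center}

\begin{remark}\label{remcorrection}
In \cite{WZ24} the term $+1$ in the first row appears only for $k=1$. It is present for every $k$, so the statement there is incorrect for split $\SO_{2k}$ with $k\geq2$. All other entries agree. In \S\ref{subsecexceptional} we exhibit the additional linear form by an argument independent of the rest of this article.
\end{remark}

\subsection{Main general result}

We deduce Theorem \ref{thmmain} from a formula that allows $p=2$. Let $d_m(V)$ be the number of sequences $([V_1],\dots,[V_m])$ of isometry classes of non-zero quadratic spaces such that $V\cong V_1\perp\dots\perp V_m$.

\begin{theorem}\label{thmgeneral}
For $\chi\in\{1,\det\}$ and $i>0$, we have $\Ext^i_H(\St_G,\chi)=0$. Moreover,
$$\dim\Hom_H(\St_G,1)=\sum_{m=1}^n(-1)^{n-m}d_m(V).$$
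The space $\Hom_H(\St_G,\det)$ is one-dimensional if $V$ is an orthogonal sum of hyperbolic planes, and is zero otherwise.
\end{theorem}

Let $X_n$ be the space of invertible symmetric $n\times n$ matrices over $K$. Summing over all $V$ of dimension $n$, we recover \cite[Corollary 1.3]{WZ24} and extend it to $2$-adic fields.

\begin{corollary}\label{cortotal}
Put $N=|K^\times/K^{\times2}|$. Then
$$1+\sum_{n\geq1}\dim\Hom_{\GL_n(K)}\big(\St_{\GL_n(K)},\mathcal C^\infty(X_n)\big)\,t^n=\frac{1+t}{(1-t)(1-(N-2)t+t^2)}.$$
If $p\neq2$, then $N=4$ and the coefficient of $t^n$ is $(n+1)^2$.
\end{corollary}

\subsection{Outline of the proof}

The argument in \cite{WZ24} matches two bounds. The upper bound comes from the geometry of chambers under an involution, together with a classification of involutions of finite groups of rank one. The lower bound comes from period sums, whose values are identified with Poincar\'e series. One then classifies stable apartments and facets in order to evaluate the bounds. That method also gives results for other symmetric pairs \cite[Theorems 1.4--1.6]{WZ24}, which we neither use nor reprove.

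We compute the dimension in a single step, as an Euler characteristic.
\begin{itemize}
\item The dual of the Borel--Serre complex resolves $\St_G$ by the spaces of smooth measures on the partial flag varieties of $V$.
\item An $H$-orbit of flags having a degenerate member contributes nothing to any $\Ext$ group (Proposition \ref{propdegenerate}). This is the reason for using measures: for functions the assertion already fails when $n=2$.
\item The other orbits are the orthogonal decompositions counted by $d_m(V)$. For $\chi=1$, each of them contributes one dimension, in degree zero (Proposition \ref{propnondegenerate}).
\end{itemize}
This gives Theorem \ref{thmgeneral}. Theorem \ref{thmmain} then follows from the short identity \eqref{eqkey} between classes of quadratic spaces.

The general tools are not new. The use of $\Ext$ groups and Euler characteristics in branching problems is due to Prasad \cite{Pra18}. The orbit filtration of Bernstein--Zelevinsky was developed for symmetric pairs by Offen \cite{Off17}, and applied to $\Ext$ groups by Cai--Fan \cite{CF21} and Yang \cite{Yan23}. The last work treats symplectic and linear periods, and is the closest to ours in method. Excluding orbits by a central character is a standard part of this technique; see also \cite{CC26}. Matringe \cite{Mat17} used orbits on flag varieties for the Steinberg representation in a Galois case, and Orlik \cite{Orl05} used the Borel--Serre complex to compute extensions between generalized Steinberg representations.

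\subsection{Structure}

Section \ref{secprelim} states the standard facts of representation theory that we need. In Section \ref{secorbits}, we determine the contribution of each orbit and prove Theorem \ref{thmgeneral}. In Section \ref{seccalculation}, we derive Corollary \ref{cortotal} and Theorem \ref{thmmain}, and return to Remark \ref{remcorrection}.

\section{The Steinberg representation and smooth cohomology}\label{secprelim}

All representations are smooth and complex, and $\Ext$ is taken in the category of smooth representations. The functors $\Ind$ and $\ind$ are unnormalized induction and compact induction. The modulus character of a $K$-analytic group $S$ is
$$\delta_S(s)=|\det(\Ad(s)\mid\operatorname{Lie}S)|.$$

\subsection{The Borel--Serre resolution}

A \emph{flag} $F$ of \emph{length} $m$ is a chain of subspaces
$$0=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_m=V.$$
Its stabilizer in $G$ is a parabolic subgroup $P_F$. Fix a Borel subgroup $B$ of $G$, and let $\mathcal P_m$ be the set of parabolic subgroups containing $B$ that correspond to flags of length $m$. By definition, $\St_G$ is the quotient of $\Ind_B^G1$ by the sum of the subspaces $\Ind_P^G1$ with $P\supsetneq B$. This presentation extends to an exact sequence
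$$0\to\C\to\bigoplus_{P\in\mathcal P_2}\Ind_P^G1\to\dots\to\bigoplus_{P\in\mathcal P_{n-1}}\Ind_P^G1\to\Ind_B^G1\to\St_G\to0$$
(\emph{cf.} \cite[\S3]{BS76}, \cite[Proposition 11]{Orl05}). The contragredient of $\Ind_P^G1$ is $\Ind_P^G\delta_P$, and $\St_G$ is its own contragredient \cite[\S9]{Zel80}. We thus have an exact sequence
\begin{equation}\label{eqresolution}
0\to\St_G\to M^0\to M^1\to\dots\to M^{n-1}\to0,\qquad M^j=\bigoplus_{P\in\mathcal P_{n-j}}\Ind_P^G\delta_P.
\end{equation}

\subsection{Cohomology of characters}

For a character $\xi$ of a locally profinite group $S$, put $\HH^i(S,\xi)=\Ext^i_S(1,\xi)$. We call $S$ \emph{acyclic} if $\HH^i(S,1)=0$ for all $i>0$. We use the following four facts.

\begin{enumerate}
\item[(H1)] If $S$ is a closed analytic subgroup of the unimodular group $H$, and $\eta$ and $\chi$ are characters of $S$ and $H$, then
$$\Ext^i_H(\ind_S^H\eta,\chi)\cong\HH^i(S,\chi\eta^{-1}\delta_S).$$
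\item[(H2)] If $\xi$ is non-trivial on the center of $S$, then $\HH^i(S,\xi)=0$ for all $i$.
\item[(H3)] If $U$ is a closed normal acyclic subgroup of $S$ on which $\xi$ is trivial, then $\HH^i(S,\xi)\cong\HH^i(S/U,\xi)$. In particular, a finite product of acyclic groups is acyclic.
\item[(H4)] Compact groups, closed subgroups of unipotent groups over $K$, and groups of $K$-points of connected semisimple groups are acyclic.
\end{enumerate}

Here (H1) is Shapiro's lemma applied to the contragredient $\Ind_S^H(\eta^{-1}\delta_S)$ of $\ind_S^H\eta$. Fact (H2) holds because a central element $z$ acts on $\Ext^i_S(1,\xi)$ both by $1$ and by $\xi(z)$. Fact (H3) is a degenerate case of the Hochschild--Serre spectral sequence. For these we refer to \cite[\S2]{Pra18} and \cite[Lemma 5]{Orl05}; they are collected in \cite[\S2]{Yan23}. In the first two cases of (H4), the functor of coinvariants is exact. The semisimple case is classical \cite[Chapter X, \S2]{BW00}; see also \cite{Orl05}.

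\section{$H$-orbits of flags}\label{secorbits}

In this section $p$ is arbitrary and $\chi\in\{1,\det\}$. To a flag $F$ we attach the group $S_F=H\cap P_F$ and its character
$$\xi_F=\chi\,\delta_{P_F}^{-1}\,\delta_{S_F}.$$
We say that $F$ is \emph{non-degenerate} if $F_a\cap F_a^\perp=0$ for every $a$, and \emph{degenerate} otherwise. We compute $\HH^i(S_F,\xi_F)$ in both cases.

\subsection{Adapted bases}

The following lemma is well known, and holds in a suitable form for all symmetric pairs \cite{HW93}.

\begin{lemma}\label{lembasis}
For every flag $F$, there are a basis $e_1,\dots,e_n$ of $V$ and a permutation $\sigma$ of $\{1,\dots,n\}$ with $\sigma^2=1$ such that
\begin{itemize}
\item each $F_a$ is spanned by the first $\dim F_a$ vectors of the basis;
\item $(e_i,e_j)\neq0$ if and only if $j=\sigma(i)$.
\end{itemize}
The group $H$ has finitely many orbits on the set of flags.
\end{lemma}

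\begin{proof}
After refining $F$, we may assume that it has length $n$. We argue by induction on $n$. Let $e_1$ span $F_1$. If $(e_1,e_1)\neq0$, put $W=Ke_1$. Otherwise let $j$ be minimal with $(e_1,F_j)\neq0$, and choose $e_j\in F_j$ with $(e_1,e_j)=1$. By adding a multiple of $e_1$ to $e_j$ we arrange that $(e_j,e_j)=0$, and we put $W=Ke_1+Ke_j$.

In both cases the orthogonal projection onto $W$ preserves every $F_a$. This is clear when $W\subset F_a$. In the second case, for $1\leq a<j$, the projection sends $v\in F_a$ to $(v,e_j)e_1\in F_a$. Hence $F_a=(F_a\cap W)\oplus(F_a\cap W^\perp)$, and the induction hypothesis for $W^\perp$ supplies the remaining basis vectors.

By rescaling the basis, we can put all non-zero entries of its Gram matrix in a fixed set of representatives of the finite group $K^\times/K^{\times2}$. This leaves finitely many Gram matrices. The Gram matrix and the integers $\dim F_a$ determine the $H$-orbit of $F$.
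\end{proof}

\subsection{The degenerate case}

\begin{proposition}\label{propdegenerate}
If $F$ is degenerate, then $\HH^i(S_F,\xi_F)=0$ for all $i\geq0$.
\end{proposition}

\begin{proof}
We construct an element $z\in S_F$ that is central modulo a unipotent subgroup and satisfies $\xi_F(z)\neq1$.

Take a basis as in Lemma \ref{lembasis}, and let $b(i)$ be the least $a$ such that $e_i\in F_a$. Then
\begin{equation}\label{eqspans}
F_a=\langle e_i\mid b(i)\leq a\rangle,\qquad F_a^\perp=\langle e_i\mid b(\sigma(i))>a\rangle.
\end{equation}
Define
$$\nu(i)=b(\sigma(i))-b(i),\qquad ze_i=\varpi^{\nu(i)}e_i.$$
As $\nu(\sigma(i))=-\nu(i)$, we have $z\in S_F$ and $\det z=1$.

An element of $S_F$ preserves all the $F_a$ and $F_a^\perp$, so it sends $e_i$ into $F_{b(i)}\cap F_{b(\sigma(i))-1}^\perp$. By \eqref{eqspans}, this space is spanned by vectors $e_k$ with $\nu(k)\geq\nu(i)$. Thus $S_F$ preserves the filtration of $V$ by the subspaces $\langle e_i\mid\nu(i)\geq l\rangle$, $l\in\Z$. Let $U$ be the kernel of its action on the associated graded space. Then $U$ is a closed subgroup of a unipotent group, and $\xi_F$ is trivial on $U$. Since $z$ acts by a scalar on each graded piece, its image in $S_F/U$ is central. By (H2), (H3) and (H4), it remains to prove that $\delta_{S_F}(z)\neq\delta_{P_F}(z)$.

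Let $\fp$ and $\fh$ be the Lie algebras of $P_F$ and $H$ inside $\fg=\End(V)$. The Cayley transform $X\mapsto(1+X)(1-X)^{-1}$ shows that $S_F$ is an analytic subgroup with Lie algebra $\fp\cap\fh$. The annihilator of $\fp+\fh$ for the trace form on $\fg$ is
$$\fc=\{X\in\fg\mid X\text{ is self-adjoint and }XF_a\subset F_{a-1}\text{ for all }a\geq1\}.$$
So we have an $\Ad(z)$-equivariant exact sequence
$$0\to\fp\cap\fh\to\fp\oplus\fh\to\fg\to\fc^*\to0.$$
As $G$ and $H$ are unimodular, taking determinants gives
\begin{equation}\label{eqmodulus}
\delta_{P_F}(z)\,\delta_{S_F}(z)^{-1}=|\det(\Ad(z)\mid\fc)|.
\end{equation}

By self-adjointness, any $X\in\fc$ maps $F_{a-1}^\perp$ into $F_a^\perp$. It therefore sends $e_i$ into $F_{b(i)-1}\cap F_{b(\sigma(i))}^\perp$, which is spanned by vectors $e_k$ with $\nu(k)\geq\nu(i)+2$. Hence every eigenvalue of $\Ad(z)$ on $\fc$ is a positive power of $\varpi$. Finally, since $F$ is degenerate, there is a non-zero vector $e$ in some $F_a\cap F_a^\perp$. The self-adjoint map $v\mapsto(v,e)e$ kills $F_a$ and has image in $F_a$, so it is a non-zero element of $\fc$. Thus the right-hand side of \eqref{eqmodulus} is smaller than $1$.
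\end{proof}

\subsection{The non-degenerate case}

A non-degenerate flag $F$ of length $m$ is the same thing as an ordered orthogonal decomposition
$$V=V_1\perp\dots\perp V_m,\qquad V_a=F_a\cap F_{a-1}^\perp\neq0.$$
Two such decompositions are $H$-conjugate exactly when their corresponding summands are isometric. So the non-degenerate flags of length $m$ form $d_m(V)$ orbits.

\begin{proposition}\label{propnondegenerate}
Let $F$ be non-degenerate of length $m$. Then $\HH^i(S_F,\xi_F)$ is one-dimensional in the following two cases, and is zero otherwise:
\begin{enumerate}
\item $\chi=1$ and $i=0$;
\item $\chi=\det$, every $V_a$ is a hyperbolic plane, and $i=m$. In this case $i=n-m$.
\end{enumerate}
\end{proposition}

\begin{proof}
The group $S_F=\prod_a\OO(V_a)$ is unimodular. On $\prod_a\GL(V_a)$, the character $\delta_{P_F}$ is a product of powers of the absolute values of the determinants of the blocks, so it is trivial on $S_F$. Hence $\xi_F=\chi$.

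Let $J$ be the set of indices $a$ for which $V_a$ is a hyperbolic plane. For $a\in J$ we have $\OO(V_a)=K^\times\rtimes\{\pm1\}$, where the second factor acts by inversion. For $a\notin J$ the group $\SO(V_a)$ is compact if $\dim V_a\leq2$, and semisimple if $\dim V_a\geq3$. By (H3) and (H4), the normal subgroup
$$U=\prod_{a\in J}\fo_K^\times\times\prod_{a\notin J}\SO(V_a)$$
of $S_F$ is acyclic. The quotient $S_F/U$ is the discrete group $\Z^J\rtimes\{\pm1\}^m$. Here $(s_1,\dots,s_m)\in\{\pm1\}^m$ multiplies the coordinate of index $a\in J$ by $s_a$, and has determinant $s_1\cdots s_m$. Using (H3) again, we get
$$\HH^i(S_F,\chi)\cong\big(\HH^i(\Z^J,\C)\otimes\chi\big)^{\{\pm1\}^m}\cong\big({\textstyle\bigwedge^i}\C^J\otimes\chi\big)^{\{\pm1\}^m}.$$
The representation $\bigwedge^i\C^J$ is the sum of the characters $\prod_{a\in J'}s_a$, where $J'$ runs over the subsets of $J$ with $i$ elements. Such a character is trivial exactly when $J'=\emptyset$, and equals $\det$ exactly when $J'=\{1,\dots,m\}$.
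\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thmgeneral}]
For a representation $\pi$ of $H$ such that $\bigoplus_i\Ext^i_H(\pi,\chi)$ is finite dimensional, put
$$\EP(\pi)=\sum_i(-1)^i\dim\Ext_H^i(\pi,\chi).$$
This number is additive in short exact sequences.

Since $H$ has finitely many orbits on flags, the restriction of $M^j$ to $H$ has a finite filtration by supports. Its graded pieces are the representations $\ind_{S_F}^H(\delta_{P_F}|_{S_F})$, where $F$ runs over representatives of the $H$-orbits of flags of length $n-j$ (\emph{cf.} \cite[\S1.5]{BZ76}, \cite[Theorem 5.2]{BZ77}). By (H1),
$$\Ext^i_H\big(\ind_{S_F}^H(\delta_{P_F}|_{S_F}),\chi\big)\cong\HH^i(S_F,\xi_F).$$
Propositions \ref{propdegenerate} and \ref{propnondegenerate} now give the following.
\begin{itemize}
\item The space $\Ext^i_H(M^j,\chi)$ is finite dimensional, and vanishes for $i>j$.
\item If $\chi=1$, then $\EP(M^j)=d_{n-j}(V)$.
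\item If $\chi=\det$, then $\EP(M^j)=(-1)^j$ when $V$ is a sum of exactly $j$ hyperbolic planes, and $\EP(M^j)=0$ otherwise.
\end{itemize}

Break \eqref{eqresolution} into short exact sequences $0\to Z^j\to M^j\to Z^{j+1}\to0$, with $Z^0=\St_G$ and $Z^n=0$. They give exact sequences
$$\Ext^i_H(M^j,\chi)\to\Ext^i_H(Z^j,\chi)\to\Ext^{i+1}_H(Z^{j+1},\chi).$$
By descending induction on $j$, the space $\Ext^i_H(Z^j,\chi)$ is finite dimensional and vanishes for $i>j$. For $j=0$ this is the asserted vanishing. Consequently
$$\dim\Hom_H(\St_G,\chi)=\EP(\St_G)=\sum_{j=0}^{n-1}(-1)^j\EP(M^j),$$
and we conclude by inserting the values of $\EP(M^j)$.
\end{proof}

\section{Calculation of the multiplicities}\label{seccalculation}

In this section we evaluate the alternating sum in Theorem \ref{thmgeneral}. The facts on quadratic spaces over $K$ that we use can be found in \cite[Chapters I and VI]{Lam05}.

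\subsection{A generating series}

Let $R$ be the commutative ring of possibly infinite sums $\sum c_W[W]$, where $c_W\in\Z$ and $[W]$ runs over the isometry classes of quadratic spaces. The product is given by $[W][W']=[W\perp W']$, and the unit is the class of the zero space. This makes sense because there are finitely many classes in each dimension. Let $x\mapsto\overline x$ be the automorphism of $R$ that multiplies $[W]$ by $(-1)^{\dim W}$, and put
$$Q=\sum_{[W]}[W].$$

Write $\mu(W)=\dim\Hom_{\OO(W)}(\St_{\GL(W)},\C)$ for $W\neq0$, and $\mu(0)=1$. The coefficient of $[V]$ in $(1-\overline Q)^m$ is $(-1)^{n-m}d_m(V)$. Hence Theorem \ref{thmgeneral} says that
\begin{equation}\label{eqseries}
\sum_{[W]}\mu(W)[W]=\sum_{m\geq0}(1-\overline Q)^m=\overline Q^{\,-1}.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cortotal}]
The $\GL_n(K)$-orbits in $X_n$ are open, and correspond to the classes $[W]$ of dimension $n$. By Frobenius reciprocity, the series in the corollary is the image of \eqref{eqseries} under the homomorphism $[W]\mapsto t^{\dim W}$. There are $N$ classes of dimension $1$, $2N-1$ classes of dimension $2$, and $2N$ classes of each larger dimension. So the image of $Q$ is
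$$1+Nt+(2N-1)t^2+\frac{2Nt^3}{1-t}=\frac{(1+t)(1+(N-2)t+t^2)}{1-t}.$$
It remains to replace $t$ by $-t$ and take the inverse.
\end{proof}

\subsection{Proof of Theorem \ref{thmmain}}

Assume that $p\neq2$. Let $h\in R$ be the class of the hyperbolic plane, and let $A\in R$ be the sum of all anisotropic classes, including that of the zero space. Existence and uniqueness of the Witt decomposition mean that
$$Q=A\,(1-h)^{-1}.$$
Fix a non-square $\epsilon\in\fo_K^\times$, and let $a,b,c$ be the classes of the diagonal forms $\langle1\rangle$, $\langle\epsilon\rangle$, $\langle1,-\epsilon\rangle$. By Springer's theorem, the anisotropic classes are the sixteen classes $[W_1\perp\varpi W_2]$ with $[W_1],[W_2]\in\{1,a,b,c\}$, where $\varpi W_2$ is $W_2$ with its form scaled by $\varpi$. Thus $A=A_1A_2$, where $A_1=1+a+b+c$ and $A_2$ is obtained from $A_1$ by scaling by $\varpi$.

A diagonal form with entries in $\fo_K^\times$ is determined by its dimension and by its determinant modulo squares. Therefore $a^2=b^2$, $\{a^2,ab\}=\{h,c\}$ and $c^2=h^2$. It follows that
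\begin{equation}\label{eqkey}
A_1\overline{A_1}=(1+c)^2-(a+b)^2=(1+2c+h^2)-2(h+c)=(1-h)^2.
\end{equation}
Scaling by $\varpi$ is an automorphism of $R$ that preserves dimensions and fixes $h$, so $A_2\overline{A_2}=(1-h)^2$ as well. Hence $Q\overline Q=(1-h)^2$, and \eqref{eqseries} becomes
$$\sum_{[W]}\mu(W)[W]=\frac{Q}{(1-h)^2}=\frac{A}{(1-h)^3}=A\sum_{r\geq0}\binom{r+2}{2}h^r.$$
Since $Ah^r$ is the sum of all classes of Witt index $r$, we obtain the assertion for $\OO(V)$. The assertion for $\SO(V)$ follows from \eqref{eqSO} and the last part of Theorem \ref{thmgeneral}. \qed

\subsection{The split even case}\label{subsecexceptional}

This subsection is not needed for the proofs above. It confirms Remark \ref{remcorrection} by a direct construction.

Let $K$ be a finite extension of $\mathbb Q_p$ with $p\neq2$. Let $n=2k$, and let $V=K^n$ with $(e_i,e_j)=1$ if $i+j=n+1$ and $(e_i,e_j)=0$ otherwise. Let $I\subset\GL_n(\fo_K)$ be the Iwahori subgroup of matrices that are upper triangular modulo $\varpi$. Choose $I$-fixed vectors $v_0$ in $\St_G$ and $v_0^\vee$ in its contragredient such that $\langle v_0,v_0^\vee\rangle=1$. The coefficient $\varphi(g)=\langle gv_0,v_0^\vee\rangle$ is bi-$I$-invariant. Its value at a monomial matrix $x$ is
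$$\varphi(x)=\sgn(x)\,[IxI:I]^{-1},$$
where $\sgn(x)$ is the sign of the underlying permutation (\emph{cf.} \cite{Bor76}, \cite{BC14}).

By the Iwahori--Bruhat decomposition, each element of $H$ has the form $yxy'$, with $y,y'\in I\cap H$ and $x\in H$ monomial. The non-zero entries of $x$ occur in mutually inverse pairs, so $\det x=\sgn(x)$. The diagonal entries of $y$ and $y'$ occur in such pairs modulo $\varpi$, so $\det y=\det y'=1$. We conclude that
$$\det(g)\varphi(g)>0\qquad\text{for all }g\in H.$$
The matrix coefficients of $\St_G$ are absolutely integrable on $H$ by \cite[\S5.3]{GO16}. Hence
$$v\mapsto\int_H\det(g)\langle gv,v_0^\vee\rangle\,dg$$
is an element of $\Hom_H(\St_G,\det)$ that is positive at $v_0$. For every $k\geq1$, this linear form is invariant under $\SO(V)$ but not under $\OO(V)$.

The discrepancy comes from \cite[Proposition 10.5(5)]{WZ24}, which asserts that $\SO(V)$ is transitive on the chambers of the part of the building of $G$ fixed by the orthogonal involution. In the present case, the fixed part of the chamber attached to $I$ is one of these chambers. Its stabilizer in $\OO(V)$ is $I\cap H$, which lies in $\SO(V)$. So its $\OO(V)$-orbit splits into two $\SO(V)$-orbits.

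\end{document}
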